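\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convex hulls of non-separable families of balls]{Convex hulls of non-separable families of balls \\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the convex hull of the centers of $n$ unit balls in $\R^d$ that cannot be separated by a hyperplane. We show that the largest possible value of $V_k(K)^{1/k}$, where $V_k$ is the $k$-th intrinsic volume, equals $n/k^2$ up to a universal constant for all $1\le k\le\min\{d,n-1\}$. This determines the extremal order of the volume radius, the minimal width and the inradius of the hull. For the mean width we obtain the conjectured sausage bound within a factor $5/2$ in every dimension, but not with the exact constant.
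\end{abstract}

\maketitle

\section{Introduction and Main Results}

A finite family of convex bodies in $\R^d$ is called \emph{non-separable} if every hyperplane that meets the convex hull of its union meets one of its members. The problem of how large this hull can be goes back to Erd\H{o}s, Goodman and Goodman \cite{GG}, and Hadwiger \cite{Ha47}. We study it for $n\ge2$ translates $x_i+B$ of the Euclidean unit ball $B$. Their convex hull is $K+B$, where
\[
K:=\conv\{x_1,\ldots,x_n\}.
\]
The volume, the surface area and the mean width of $K+B$ are determined by the intrinsic volumes $V_k(K)$, that is, by the coefficients in Steiner's formula
\begin{equation}
\label{eq:steiner}
\vol(K+rB)=\sum_{k=0}^d\kappa_{d-k}V_k(K)r^{d-k},
\end{equation}
where $\kappa_j$ is the volume of the unit ball in $\R^j$. They vanish for $k>\min\{d,n-1\}$.

Every family with a connected union is non-separable, and this gives a simple lower bound. Let $1\le k\le\min\{d,n-1\}$ and $q=\lfloor (n-1)/k\rfloor\ge n/(2k)$. Take the centers $0$ and $2je_i$ for $1\le j\le q$, $1\le i\le k$, and use the remaining balls to prolong the first row. For this family
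\begin{equation}
\label{eq:lower}
V_k(K)\ge\frac{(2q)^k}{k!}\ge\Bigl(\frac{n}{k^2}\Bigr)^k.
\end{equation}

In the plane the extremal problems for congruent disks were studied by A.~Bezdek and K.~Bezdek. We refer to the survey \cite{BL24} for their results and for open problems in higher dimensions. In particular, the mean width is conjectured to be largest for the \emph{sausage}, a row of touching balls with collinear centers. This amounts to the inequality
\begin{equation}
\label{eq:sausage}
V_1(K)\le 2(n-1).
\end{equation}
The general upper bounds known to us come from the Goodman--Goodman theorem (see also \cite{ABG,BL16}), by which $K$ lies in a ball of radius $n-1$. It yields $V_1(K)\le Cn\sqrt{\min\{d,\log n\}}$ and $V_k(K)^{1/k}\le Cn\sqrt d/k$. More is known when the union of the balls is connected, because then the centers lie on a closed curve of length at most $4(n-1)$. For hulls of curves, Carl's theorem \cite{Ca} gives the order of the metric entropy, and an estimate of Nazarov (see \cite{GW}) gives the order of the inradius. These results do not cover non-separable families, whose members may be far from each other (Remark~\ref{rem:dust}).

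We prove that the simple example above is nevertheless optimal, up to a constant that does not depend on $n$, $d$ or $k$.

\begin{theorem}
\label{thm:intrinsic}
For every non-separable family of $n$ unit balls in $\R^d$ and every $1\le k\le d$,
\[
V_k(K)\le\Bigl(\frac{Cn}{k^2}\Bigr)^k,
\]
where $C$ is a universal constant.
\end{theorem}

For $k=1$ a separate argument gives a small explicit constant.

\begin{theorem}
\label{thm:meanwidth}
For every non-separable family of $n$ unit balls in $\R^d$,
\[
V_1(K)\le 5(n-1).
\]
If $K$ is contained in a ball of radius $0.29(n-1)$, then \eqref{eq:sausage} holds.
\end{theorem}

Thus we obtain \eqref{eq:sausage} in all dimensions up to the factor $5/2$. We do not prove \eqref{eq:sausage} itself in general.

Theorem~\ref{thm:intrinsic} is derived from a small ball estimate for the Gaussian process indexed by the centers.

\begin{theorem}
\label{thm:smallball}
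Let $x_1,\ldots,x_n$ be the centers of a non-separable family of unit balls in $\R^d$, let $\bar x=\frac1n\sum_{i=1}^nx_i$, and let $G$ be a standard Gaussian vector in $\R^d$. Then for every $s\ge1$,
\[
\Prob\Bigl(\max_{1\le i\le n}|\ip{G}{x_i-\bar x}|\le\frac ns\Bigr)\ge e^{-Cs}.
\]
\end{theorem}

The next two corollaries describe the hull of the balls themselves.

\begin{corollary}
\label{cor:volume}
Let $v(n,d)$ be the supremum of $\vol(K+B)/\kappa_d$ over all non-separable families of $n\ge 2$ unit balls in $\R^d$, and let $m=\min\{d,n-1\}$. Then
\begin{equation}
\label{eq:vrad}
c\Bigl(1+\frac{n}{d^{3/2}}\Bigr)\le v(n,d)^{1/d}\le C\Bigl(1+\frac{n}{d^{3/2}}\Bigr)
\end{equation}
and
\begin{equation}
\label{eq:logvol}
cm\log\Bigl(1+\frac{n^{1/2}d^{1/4}}{m}\Bigr)\le\log v(n,d)\le Cm\log\Bigl(1+\frac{n^{1/2}d^{1/4}}{m}\Bigr).
\end{equation}
\end{corollary}

\begin{corollary}
\label{cor:width}
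Every non-separable family of $n$ unit balls in $\R^d$ lies in a slab of width $2+Cn/d^{3/2}$. If $n>2d$, there is such a family whose convex hull contains a ball of radius $1+n/(2d^{3/2})$.
\end{corollary}

For the volume, the ball may be replaced by an arbitrary convex body.

\begin{corollary}
\label{cor:translates}
Let $D\subset\R^d$ be a convex body, let $\mathcal E$ be the ellipsoid of minimal volume containing $\frac12(D-D)$, and let $n>d$. The supremum of $\vol(K)$ over all non-separable families $x_1+D,\ldots,x_n+D$ lies between
\[
\Bigl(\frac{cn}{d^2}\Bigr)^d\frac{\vol(\mathcal E)}{\kappa_d}
\qquad\text{and}\qquad
\Bigl(\frac{Cn}{d^2}\Bigr)^d\frac{\vol(\mathcal E)}{\kappa_d}.
\]
\end{corollary}

Before turning to the proofs we comment on the assumptions.

\begin{remark}
\label{rem:dust}
A non-separable family may be very far from connected. Choose $n$ independent uniform points on a sphere of radius $r=cn/\log n$ in $\R^3$. By Archimedes' theorem, every slab of width $2$ whose boundary planes meet the sphere has probability $1/r$. By the $\eps$-net theorem \cite{HW}, with high probability all such slabs contain one of the points, and then the unit balls around the points are non-separable. On the other hand, a typical point is at distance of order $\sqrt n/\log n$ from its nearest neighbor.
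\end{remark}

\begin{remark}
For balls of different radii one cannot replace $n$ by the sum of the radii. Take $B$ together with many tiny balls touching it from outside. The radii may sum to at most $2$ while the hull of the centers contains $B$, and $V_1(B)$ is of order $\sqrt d$.
\end{remark}

{\bf Open questions.} The main question left open is the exact inequality \eqref{eq:sausage}. Remark~\ref{rem:barrier} indicates why it requires a further idea. We also do not know whether $K$ is always contained in the convex hull of a curve of length $Cn$, which would explain why non-separable and connected families obey the same bounds.

\medskip

Section~\ref{sec:ball} contains a small ball estimate at a single scale, for centers lying in a given ball. In Section~\ref{sec:proj} we apply it to a sequence of projections and obtain Theorem~\ref{thm:smallball}. Theorem~\ref{thm:intrinsic} and the corollaries are deduced in Section~\ref{sec:volumes}. Section~\ref{sec:mean}, which is independent of the others, contains the proof of Theorem~\ref{thm:meanwidth}.

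\medskip

The letters $C\ge 1$ and $0<c\le 1$ stand for universal constants, which may change from line to line. We write $h_L$ for the support function of a set $L$, $P_F$ for the orthogonal projection onto a subspace $F$, $\gamma_F$ for the standard Gaussian measure on $F$, and $g$ for a standard Gaussian variable. Basic properties of intrinsic volumes can be found in \cite{Sch}.

The unit balls centered at $x_1,\ldots,x_n$ are non-separable if and only if for every $u\in\R^d$ the non-increasing rearrangement $y_1\ge\ldots\ge y_n$ of the numbers $\ip{u}{x_i}$ satisfies
\begin{equation}
\label{eq:gaps}
y_j-y_{j+1}\le2|u|,\qquad j=1,\ldots,n-1.
\end{equation}
In this case we call the sequence $(x_i)_{i=1}^n$ non-separable. Repeated terms are allowed. Condition \eqref{eq:gaps} is preserved by translations and orthogonal projections. It gives $y_1-\frac1n\sum_jy_j\le(n-1)|u|$, and hence the Goodman--Goodman bound
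\begin{equation}
\label{eq:GG}
|x_i-\bar x|\le n-1,\qquad i=1,\ldots,n.
\end{equation}

\section{The case of centers lying in a given ball}
\label{sec:ball}

A non-separable sequence need not have a small net. We show that its convex hull is still well approximated by the hull of a few of its terms. The proof uses the classical device of exposing a point by adding a small quadratic term to a linear functional. Thin caps at such a point have small diameter, while by \eqref{eq:gaps} they contain many terms of the sequence.

\begin{lemma}
\label{lem:skeleton}
Let $(x_i)_{i=1}^n$ be a non-separable sequence in $\rho B$, where $0<\rho\le n$, and let $0<\eps\le1$. Then there is a set $N\subset\{x_1,\ldots,x_n\}$ such that
\[
|N|\le\frac{128\,n}{\eps^3\rho}\qquad\text{and}\qquad K\subset\conv N+\eps\rho B.
\]
\end{lemma}

\begin{proof}
Put
\[
\delta:=\frac{\eps\rho}{4},\qquad\eta:=\frac{\eps}{2\rho},\qquad M:=\frac{\eta\delta^2}{4}=\frac{\eps^3\rho}{128}\le n.
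\]
Call a term $x$ of the sequence \emph{heavy} if $|x_i-x|\le\delta$ for at least $M$ indices $i$.

Fix a unit vector $u$, and let $x$ be a term at which $\ip{u}{x}+\eta|x|^2$ is largest. Then
\begin{equation}
\label{eq:nearmax}
\ip{u}{x}\ge h_K(u)-\eta\rho^2=h_K(u)-\frac{\eps\rho}{2}.
\end{equation}
We claim that $x$ is heavy. Let $v:=u+2\eta x$, so that $|v|\le2$. For every $i$,
\[
0\ge\ip{u}{x_i-x}+\eta\bigl(|x_i|^2-|x|^2\bigr)=\ip{v}{x_i-x}+\eta|x_i-x|^2,
\]
that is,
\begin{equation}
\label{eq:exposed}
\eta|x_i-x|^2\le\ip{v}{x-x_i}.
\end{equation}
In particular $\ip{v}{x}=\max_i\ip{v}{x_i}$. Renumber the sequence so that $\ip{v}{x_i}$ is non-increasing. By \eqref{eq:gaps} and \eqref{eq:exposed},
\[
\eta|x_i-x|^2\le2(i-1)|v|\le4(i-1).
\]
Hence $|x_i-x|\le\delta$ whenever $i-1\le M$. There are $\min\{n,\lfloor M\rfloor+1\}\ge M$ such indices, which proves the claim.

Let $N$ be a maximal set of heavy terms with mutual distances greater than $2\delta$. The closed balls of radius $\delta$ around the points of $N$ are disjoint, so $|N|\le n/M$. By maximality, every heavy term is within $2\delta=\eps\rho/2$ of $N$. Together with \eqref{eq:nearmax} this gives $h_K(u)\le h_N(u)+\eps\rho$ for every unit vector $u$, which is the required inclusion.
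\end{proof}

Recall \v{S}id\'ak's inequality \cite{Si}: for any countable family of vectors $z_\alpha\in\R^d$ and positive numbers $t_\alpha$,
\begin{equation}
\label{eq:sidak}
\Prob\bigl(|\ip{G}{z_\alpha}|\le t_\alpha\text{ for all }\alpha\bigr)\ge\prod_\alpha\Prob\bigl(|\ip{G}{z_\alpha}|\le t_\alpha\bigr).
\end{equation}
We combine it with chaining, following Talagrand \cite{Ta}. The only difference is that each point is linked to the convex hull of the previous level rather than to one of its elements.

\begin{proposition}
\label{prop:onescale}
If $(x_i)_{i=1}^n$ is a non-separable sequence in $\rho B$, where $0<\rho\le n$, then
\[
\Prob\Bigl(\max_{1\le i\le n}|\ip{G}{x_i}|\le8\rho\Bigr)\ge e^{-Cn/\rho}.
\]
\end{proposition}

\begin{proof}
For $j\ge0$ let $N_j$ be the set given by Lemma~\ref{lem:skeleton} with $\eps=2^{-j}$, so that $|N_j|\le128\cdot8^jn/\rho$. For $j\ge1$ and $x\in N_j$ choose $\pi_j(x)\in\conv N_{j-1}$ with
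\[
|x-\pi_j(x)|\le2^{1-j}\rho.
\]
The same inequality holds for $j=0$ if we put $\pi_0(x)=0$. Let $A$ be the event that
\[
|\ip{G}{x-\pi_j(x)}|\le(j+1)2^{1-j}\rho\qquad\text{for all }j\ge0\text{ and }x\in N_j.
\]
For $t\ge1$ we have $\Prob(|g|\le t)\ge1-e^{-t^2/2}\ge\exp(-2e^{-t^2/2})$. Thus \eqref{eq:sidak} yields
\[
\Prob(A)\ge\prod_{j\ge0}\Prob(|g|\le j+1)^{|N_j|}
\ge\exp\Bigl(-\frac{256\,n}{\rho}\sum_{j\ge0}8^je^{-(j+1)^2/2}\Bigr)\ge e^{-Cn/\rho}.
\]

Let $S_j:=\max_{x\in N_j}|\ip{G}{x}|$ and $S_{-1}:=0$. By convexity $|\ip{G}{\pi_j(x)}|\le S_{j-1}$, so on $A$ we have $S_j\le S_{j-1}+(j+1)2^{1-j}\rho$. Since $\sum_{j\ge0}(j+1)2^{1-j}=8$, it follows that $S_j\le8\rho$ on $A$ for every $j$. Finally,
\[
\max_{1\le i\le n}|\ip{G}{x_i}|\le S_j+2^{-j}\rho|G|,
\]
and we let $j\to\infty$.
\end{proof}

\section{Projection argument}
\label{sec:proj}

Lemma~\ref{lem:skeleton} has a cubic dependence on $1/\eps$, so it is too weak to give Theorem~\ref{thm:smallball} directly. We avoid this loss by using it only with $\eps=1/2$, projecting along the span of the resulting set, and repeating.

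\begin{lemma}
\label{lem:flag}
Let $(x_i)_{i=1}^n$ be a non-separable sequence with $\bar x=0$, and let $\rho_j:=2^{-j}n$. There are subspaces $\R^d=H_0\supset H_1\supset\ldots$ such that for every $j\ge0$,
\[
P_{H_j}K\subset\rho_jB\qquad\text{and}\qquad\dim H_j-\dim H_{j+1}\le2^{j+10}.
\]
\end{lemma}

\begin{proof}
For $j=0$ the inclusion follows from \eqref{eq:GG}. Suppose that $H_j$ has been constructed. The sequence $(P_{H_j}x_i)_{i=1}^n$ is non-separable and lies in $\rho_jB$. Lemma~\ref{lem:skeleton} with $\eps=1/2$ gives a set $N\subset H_j$ with
\[
|N|\le\frac{2^{10}n}{\rho_j}=2^{j+10}\qquad\text{and}\qquad P_{H_j}K\subset\conv N+\rho_{j+1}B.
\]
The subspace $H_{j+1}:=H_j\cap N^\perp$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallball}]
After a translation we have $\bar x=0$. Let $H_j$ and $\rho_j$ be as in Lemma~\ref{lem:flag}, and choose the integer $l$ with $16s\le2^l<32s$. Put
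\[
F_j:=H_j\cap H_{j+1}^\perp\quad\text{for }0\le j<l,\qquad F_l:=H_l.
\]
Then $\R^d$ is the orthogonal sum of $F_0,\ldots,F_l$, and $\dim F_j\le2^{j+10}$ for $j<l$. For $0\le j\le l$ define
\[
A_j:=\Bigl\{y\in F_j\colon\max_{1\le i\le n}|\ip{y}{x_i}|\le8\rho_j\Bigr\}.
\]
Since $F_j\subset H_j$, the non-separable sequence $(P_{F_j}x_i)_{i=1}^n$ lies in $\rho_jB$. Proposition~\ref{prop:onescale} therefore gives
\begin{equation}
\label{eq:Aj}
\gamma_{F_j}(A_j)\ge e^{-C2^j}.
\end{equation}
Moreover, for a Borel subset $A$ of a subspace $F$ and $0<\theta\le1$, the substitution $y=\theta z$ shows that
\begin{equation}
\label{eq:dilation}
\gamma_F(\theta A)\ge\theta^{\dim F}\gamma_F(A).
\end{equation}

Let $E$ be the event that $P_{F_j}G\in4^{j-l}A_j$ for all $0\le j\le l$. The vectors $P_{F_j}G$ are independent, and the set $A_l$ is not dilated. By \eqref{eq:Aj} and \eqref{eq:dilation},
\[
-\log\Prob(E)\le C\sum_{j=0}^l2^j+\log4\sum_{j=0}^{l-1}(l-j)2^{j+10}\le C2^l\le Cs.
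\]
On $E$ we have, for every $i$,
\[
|\ip{G}{x_i}|\le\sum_{j=0}^l|\ip{P_{F_j}G}{x_i}|
\le8\sum_{j=0}^l4^{j-l}\rho_j=8\rho_l\sum_{j=0}^l2^{j-l}\le16\rho_l\le\frac ns.
\qedhere
\]
\end{proof}

\section{From small ball probabilities to intrinsic volumes}
\label{sec:volumes}

Lower bounds for small ball probabilities limit the size of the index set. For metric entropy this principle is due to Kuelbs and Li \cite{KL}. We need a version for intrinsic volumes. It follows by viewing the Wills functional as the integral of a log-concave function, as in \cite{AHY}.

\begin{lemma}
\label{lem:wills}
For every compact convex set $L\subset\R^d$ with $L=-L$,
\[
\sum_{k=0}^d(2\pi)^{-k/2}V_k(L)\le\frac{1}{\Ex e^{-h_L(G)}}.
\]
\end{lemma}

\begin{proof}
Let $\psi(x):=\frac12\dist(x,L)^2$. Hadwiger's formula \cite{Ha75}, a consequence of \eqref{eq:steiner}, states that
\[
\sum_{k=0}^d(2\pi)^{-k/2}V_k(L)=(2\pi)^{-d/2}\int_{\R^d}e^{-\psi}.
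\]
The function $\psi$ is even and convex, and its Legendre transform is
\[
\psi^*(y)=\sup_{z\in L}\sup_{x\in\R^d}\Bigl(\ip{x}{y}-\frac12|x-z|^2\Bigr)=h_L(y)+\frac12|y|^2.
\]
Hence $\int e^{-\psi^*}=(2\pi)^{d/2}\Ex e^{-h_L(G)}$. It remains to apply Ball's functional Santal\'o inequality (see \cite{AKM}): if $\psi$ is even and convex and $0<\int e^{-\psi}<\infty$, then $\int e^{-\psi}\int e^{-\psi^*}\le(2\pi)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
Assume that $\bar x=0$, and put $L:=\conv(K\cup(-K))$ and $\lambda:=k^2/n$. Then $h_L(G)=\max_i|\ip{G}{x_i}|$, and Theorem~\ref{thm:smallball} with $s=k$ gives
\[
\Ex e^{-\lambda h_L(G)}\ge e^{-k}\,\Prob\bigl(h_L(G)\le n/k\bigr)\ge e^{-Ck}.
\]
The functional $V_k$ is non-negative, monotone and homogeneous of degree $k$. Lemma~\ref{lem:wills} applied to $\lambda L$ therefore yields
\[
V_k(K)\le\lambda^{-k}V_k(\lambda L)\le\Bigl(\frac{\sqrt{2\pi}\,e^Cn}{k^2}\Bigr)^k.
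\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
The standard bounds
\[
\sqrt{\frac{j}{2\pi}}\le\frac{\kappa_{j-1}}{\kappa_j}\le\sqrt{\frac{j+1}{2\pi}}
\qquad\text{and}\qquad
\frac{d!}{(d-k)!}\ge\Bigl(\frac de\Bigr)^k
\]
imply that $(cd)^{k/2}\le\kappa_{d-k}/\kappa_d\le d^{k/2}$. Put $a:=n^{1/2}d^{1/4}$. By \eqref{eq:steiner}, Theorem~\ref{thm:intrinsic} and the inequality $\binom{2l}{2k}\ge(l/k)^{2k}$, for every integer $l\ge m$ we have
\[
v(n,d)\le1+\sum_{k=1}^m\Bigl(\frac{Ca}{k}\Bigr)^{2k}
\le\sum_{k=0}^l\binom{2l}{2k}\Bigl(\frac{Ca}{l}\Bigr)^{2k}
\le\Bigl(1+\frac{Ca}{l}\Bigr)^{2l}.
\]
The choices $l=d$ and $l=m$ give the upper bounds in \eqref{eq:vrad} and \eqref{eq:logvol}.

By \eqref{eq:steiner} and \eqref{eq:lower} there is a universal constant $0<c_0\le1$ such that, with $b:=c_0a$,
\begin{equation}
\label{eq:vlower}
v(n,d)\ge\Bigl(\frac{eb}{k}\Bigr)^{2k}\qquad\text{for }1\le k\le m.
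\end{equation}
The sausage also shows that $v(n,d)\ge2$. This gives the lower bound in \eqref{eq:vrad} when $n\le d^{3/2}$. Otherwise $m=d$, and we use \eqref{eq:vlower} with $k=d$.

For the lower bound in \eqref{eq:logvol} we distinguish three cases. If $b<1$, then $\log v(n,d)\ge\log2\ge b/2$. If $1\le b\le m$, then \eqref{eq:vlower} with $k=\lfloor b\rfloor$ gives $\log v(n,d)\ge2k\ge b$. If $b>m$, then \eqref{eq:vlower} with $k=m$ gives $\log v(n,d)\ge2m\log(1+b/m)$. In all cases
\[
\log v(n,d)\ge\frac m2\log\Bigl(1+\frac bm\Bigr)\ge\frac{c_0m}{2}\log\Bigl(1+\frac am\Bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
By Theorem~\ref{thm:smallball} with $s=d$, the set
\[
A:=\Bigl\{y\in\R^d\colon\max_{1\le i\le n}|\ip{y}{x_i-\bar x}|\le n/d\Bigr\}
\]
has Gaussian measure at least $e^{-Cd}$. The Gaussian measure of $r\sqrt d\,B$ is at most $(2\pi)^{-d/2}\kappa_d(r\sqrt d)^d\le(r\sqrt e)^d$. Hence $A$ contains a vector $y$ with $|y|\ge c\sqrt d$. The width of $K+B$ in the direction of $y$ is at most $2+2n/(d|y|)\le2+Cn/d^{3/2}$.

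If $n>2d$, let $q=\lfloor(n-1)/(2d)\rfloor\ge n/(4d)$. Take the centers $0$ and $\pm2je_i$ for $1\le j\le q$, $1\le i\le d$, and use the remaining balls to prolong one row. The union of the balls is connected, and $K$ contains a cross-polytope with inradius $2q/\sqrt d\ge n/(2d^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:translates}]
The statement is invariant under invertible linear maps, so we may take $\mathcal E=B$. The functional $\ip{u}{\cdot}$ maps $D$ onto an interval of length $h_{D-D}(u)\le2|u|$. Thus if the family $(x_i+D)_{i=1}^n$ is non-separable, then \eqref{eq:gaps} holds. The upper bound is now Theorem~\ref{thm:intrinsic} with $k=d$.

Since $B$ is the ellipsoid of minimal volume containing the symmetric body $\frac12(D-D)$, the Dvoretzky--Rogers lemma \cite{DR} provides $v_1,\ldots,v_d\in\frac12(D-D)$ with
\[
|\det(v_1,\ldots,v_d)|\ge(d!/d^d)^{1/2}\ge e^{-d/2}.
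\]
The bodies $D$ and $2v_i+D$ intersect. Replacing $e_i$ by $v_i$ in the construction preceding \eqref{eq:lower}, with $k=d$, we get a family with a connected union and $\vol(K)\ge e^{-d/2}(n/d^2)^d$.
\end{proof}

\section{Trimmed regions and the mean width}
\label{sec:mean}

To obtain a good constant for $V_1(K)=\sqrt{2\pi}\,\Ex h_K(G)$ we chain along the zonoid trimmed regions of Koshevoy and Mosler \cite{KM},
\[
Z_t:=\Bigl\{\frac1n\sum_{i=1}^na_ix_i\colon\ 0\le a_i\le\frac1t,\ \frac1n\sum_{i=1}^na_i=1\Bigr\},\qquad0<t\le1.
\]
These are compact convex sets with $Z_1=\{\bar x\}$ and $Z_t=K$ for $t\le1/n$. The following lemma extends \eqref{eq:GG}, which is the case $t=1$.

\begin{lemma}
\label{lem:trim}
If $(x_i)_{i=1}^n$ is non-separable and $0<t\le1$, then
\[
K\subset Z_t+(n-1)tB.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u$, and let $y_1\ge\ldots\ge y_n$ be as in \eqref{eq:gaps}. Put $\tau:=nt$, and choose the integer $0\le j\le n-1$ with $j<\tau\le j+1$. Then
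\[
h_{Z_t}(u)=\frac1\tau\bigl(y_1+\ldots+y_j+(\tau-j)y_{j+1}\bigr).
\]
Since $y_1-y_i\le2(i-1)$, we get
\[
\tau\bigl(h_K(u)-h_{Z_t}(u)\bigr)\le j(j-1)+2j(\tau-j)=2j\tau-j(j+1)\le\frac{j}{j+1}\tau^2,
\]
where the last step is the inequality between arithmetic and geometric means. Finally, $j\tau/(j+1)\le(n-1)t$.
\end{proof}

Let $\ell(b):=\Ex(g-b)_+$.

\begin{lemma}
\label{lem:step}
Suppose that $K\subset L+rB$ for a compact set $L$ and some $r>0$. Then for all $0<s\le1$ and $b\ge0$,
\[
\Ex h_{Z_s}(G)\le\Ex h_L(G)+r\Bigl(b+\frac{\ell(b)}{s}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $x_i=z_i+rw_i$ with $z_i\in L$ and $|w_i|\le1$. For any coefficients $a_i$ as in the definition of $Z_s$,
\[
\frac1n\sum_{i=1}^na_i\ip{G}{x_i}\le h_L(G)+rb+\frac{r}{ns}\sum_{i=1}^n\bigl(\ip{G}{w_i}-b\bigr)_+.
\]
The right-hand side does not depend on the coefficients, so it bounds $h_{Z_s}(G)$. We take expectations and use $\Ex(\ip{G}{w_i}-b)_+=\Ex(|w_i|g-b)_+\le\ell(b)$.
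\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meanwidth}]
Let $\varphi$ be the standard Gaussian density. We have $\ell(b)=\varphi(b)-b\,\Prob(g>b)$, and the classical bound $\Prob(g>b)\ge b\varphi(b)/(1+b^2)$ gives $\ell(b)\le\varphi(b)/(1+b^2)$. From the identity at $b=1/2$ and the inequality at $b\ge2$ we obtain
\begin{equation}
\label{eq:numbers}
\ell(1/2)<0.2,\qquad\ell(2)<0.0108,\qquad\sum_{j\ge3}\ell(j)<0.0005.
\end{equation}
Put $s_j:=3\cdot10^{-j}$ and $f_j:=\Ex h_{Z_{s_j}}(G)$ for $j\ge1$. For large $j$ we have $f_j=\Ex h_K(G)$. By Lemma~\ref{lem:trim} we may apply Lemma~\ref{lem:step} with $L=Z_{s_{j-1}}$, $r=(n-1)s_{j-1}$, $s=s_j$ and $b=j$. This gives
\begin{equation}
\label{eq:increment}
f_j-f_{j-1}\le(n-1)\bigl(js_{j-1}+10\,\ell(j)\bigr),\qquad j\ge2.
\end{equation}
Since $\sum_{j\ge3}js_{j-1}=14/135<0.104$, summing over $j\ge3$ yields
\begin{equation}
\label{eq:tail}
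\Ex h_K(G)\le f_2+0.109(n-1).
\end{equation}

If $L$ is a single point, then $\Ex h_L(G)=0$. Thus \eqref{eq:GG} and Lemma~\ref{lem:step} with $L=\{\bar x\}$ and $b=1/2$ give
\[
f_1\le(n-1)\Bigl(\frac12+\frac{0.2}{0.3}\Bigr)\le1.167(n-1).
\]
By \eqref{eq:numbers} and \eqref{eq:increment} we have $f_2-f_1\le0.708(n-1)$. Together with \eqref{eq:tail} this shows that
\[
V_1(K)=\sqrt{2\pi}\,\Ex h_K(G)\le1.984\sqrt{2\pi}\,(n-1)\le5(n-1).
\]

Now suppose that $K$ lies in a ball of radius $0.29(n-1)$. Apply Lemma~\ref{lem:step} with $L$ consisting of the center of this ball, $s=s_2$ and $b=2$. We get
\[
f_2\le0.29(n-1)\Bigl(2+\frac{0.0108}{0.03}\Bigr)\le0.685(n-1),
\]
and \eqref{eq:tail} gives $V_1(K)\le0.794\sqrt{2\pi}\,(n-1)\le2(n-1)$.
\end{proof}

\begin{remark}
\label{rem:barrier}
Non-separability enters this proof only through the inclusions $K\subset Z_t+rtB$ with $r=n-1$. These make sense for the trimmed regions of any compactly supported probability measure. For the uniform measure on the sphere of radius $r$ in $\R^3$, Archimedes' theorem gives $Z_t=r(1-t)B$. The inclusions then hold for $K=rB$, while $V_1(K)=4r$. So they alone cannot reduce the constant $5$ in Theorem~\ref{thm:meanwidth} below $4$.
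\end{remark}

\end{document}
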